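\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\begin{document}

\title{Zero Modes and the Mass Sum Rule for the Twist Four
Longitudinal Structure Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twist four longitudinal structure function has been argued to obey the sum
rule $\int_0^1 dx\,F_L^{\tau=4}/x=4M^2/Q^2$. We show that in four dimensions
this relation lacks a contribution from $x=0$, and we calculate that
contribution in two settings. For an abelian gauge field and a target such as
the proton, we express the gauge field part of $F_L^{\tau=4}$ through the
ordinary structure functions, with no expansion in the strong coupling or the
target mass. Its integral exceeds the field's share of the light-front
Hamiltonian by the $J=0$ fixed pole moment of $F_2$, integrated over the photon
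virtuality. The unknown subtraction function of the Compton amplitude cancels.
In QCD we evaluate the quark and gluon parts for dressed quark and gluon targets
to order $g^2$, in any dimension. For both targets the missing term is fixed by
the quark mass and the twist two quark distribution at $x\to0^+$. This gives a
corrected sum rule which involves only $x>0$. We discuss the consequences for
the partition of the hadron mass.
\end{abstract}
\maketitle

\section{Introduction}

The light-front Hamiltonian density of QCD is a twist four operator, so the mass
of a hadron may be expected to appear in power corrections to deep inelastic
scattering. The natural place to look is the longitudinal structure function,
whose $1/Q^2$ term at tree level is given by the minus component of the bilocal
vector current \cite{efp}. Harindranath, Kundu, Mukherjee and Vary
\cite{hkmv1,hkmv2} supplied this function with a gluonic counterpart and arrived
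at the sum rule
\begin{equation}
\int_0^1\frac{dx}{x}\Big[F_{L(q)}^{\tau=4}(x)+F_{L(g)}^{\tau=4}(x)\Big]
=\frac{4M^2}{Q^2}. \label{old}
\end{equation}
They tested it for dressed partons in light-front perturbation theory and for
the meson of two-dimensional QCD. They concluded that the quark term measures
the share of the mass carried by quarks.

One open question about Eq.~(\ref{old}) concerns the point $x=0$. Sum rules of
this type can be spoiled by $J=0$ fixed poles \cite{bgj}, which appear in parton
distributions as $\delta(x)$ terms, or zero modes \cite{bur}. Such terms are
known at one loop for twist three distributions \cite{bk}. Ji \cite{ji} has
suggested that they also occur in the distributions which make up the
light-front Hamiltonian, while Ji, Liu and Zahed \cite{jlz} found none in the
't~Hooft model. The one-loop studies of Refs.~\cite{hz,rz} concern the
distribution of the scalar operator $F^2$. Ma, Pang and Zhang \cite{mpz}
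calculated the twist four quark distribution of a quark away from $x=0$, and a
recent analysis of mass observables at twist four \cite{wy} sets the $\delta(x)$
terms aside. To our knowledge the zero mode in Eq.~(\ref{old}) has not been
determined in four dimensions, perturbatively or otherwise.

A second question concerns divergences. In Ref.~\cite{hkmv2} they are removed by
the mass counterterms of the light-front Hamiltonian. These include a gluon mass
and a kinetic quark mass which differs from the mass at the vertex \cite{bl}. A
covariant, gauge invariant regulator allows neither, so something else must then
take their place.

In this work we address both questions. For an abelian gauge field we obtain the
zero mode without perturbation theory, as an integral over the measured $F_2$.
The method combines the representation of the photon distribution by structure
functions, due to Manohar, Nason, Salam and Zanderighi \cite{lux}, with the
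Cottingham formula \cite{cot}. The new ingredient is an exact relation between
the twist four and twist two distributions of the field. In QCD we calculate all
four combinations of operator and parton target to order $g^2$. We find that
Eq.~(\ref{old}) fails for massive quarks by a scale dependent amount, and we
give the term which repairs it. The main results are Eqs.~(\ref{main}),
(\ref{zgamma}) and (\ref{new}).

The paper is arranged as follows. Sec.~II defines the structure functions and
their zero modes. Sec.~III derives the sum rule for the abelian field, and
Sec.~IV treats dressed partons in QCD. Sec.~V deals with the partition of the
hadron mass and Sec.~VI contains our conclusions. Conventions and one-loop
integrals are collected in an appendix.

\section{Preliminaries}

We take $P^\perp=0$ and write $P=p+\frac12M^2n$, with $n^2=p^2=0$ and
$n\cdot p=1$. An index $n$ or $p$ means contraction with that vector, and $i,j$
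are transverse indices. Brackets denote connected, spin averaged matrix elements
in the target. Light-like Wilson lines and flavor sums are understood. We define
\begin{align}
\phi(x)&=\int\frac{d\lambda}{2\pi}e^{-i\lambda x}
\la\bar\psi(\lambda n)\,\slashed p\,\psi(0)\ra ,\qquad
h_q(x)=x\,[\phi(x)-\phi(-x)], \label{hq}\\
h_g(x)&=\int\frac{d\lambda}{2\pi}e^{-i\lambda x}
\big\la F^{np}(\lambda n)F^{np}(0)+\tfrac12F^{ij}(\lambda n)F^{ij}(0)\big\ra .
\label{hg}
\end{align}
The two terms in $h_g$ are the correlations of the longitudinal electric and
magnetic fields. In this notation the structure functions of Ref.~\cite{hkmv2}
are
\begin{equation}
F_{L(q,g)}^{\tau=4}(x)=\frac{4x}{Q^2}\,h_{q,g}(x),\qquad x>0 .
\end{equation}
Ordinary and time ordered products in Eqs.~(\ref{hq}) and (\ref{hg}) differ by
power divergent terms \cite{mpz}, which vanish in dimensional regularization.

The corresponding local operators are components of the energy-momentum tensor,
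\begin{equation}
\theta_q^{np}=\bar\psi\,\slashed p\;iD^n\psi,\qquad
\theta_g^{np}=\tfrac12F^{np}F^{np}+\tfrac14F^{ij}F^{ij} .
\end{equation}
From $\la\theta^{\mu\nu}\ra=2P^\mu P^\nu$ we have
$\la\theta_q^{np}+\theta_g^{np}\ra=M^2$. We define the zero modes by
\begin{equation}
\zeta_{q,g}=\la\theta_{q,g}^{np}\ra-\int_0^1dx\,h_{q,g}(x), \label{zdef}
\end{equation}
where the point $x=0$ is excluded from the integral and terms in $\delta(1-x)$
are included. A term $2\zeta\,\delta(x)$ in the time ordered $h$, which is even
in $x$, contributes $\zeta$. It follows that
\begin{equation}
\int_0^1\frac{dx}{x}F_L^{\tau=4}=\frac{4}{Q^2}\big(M^2-\zeta_q-\zeta_g\big),
\label{gen}
\end{equation}
and Eq.~(\ref{old}) is the assertion that $\zeta_q+\zeta_g=0$.

\section{Sum rule for an abelian gauge field}

In this section $\partial_\mu F^{\mu\nu}=eJ^\nu$, and we write $h_\gamma$ and
$\zeta_\gamma$ for $h_g$ and $\zeta_g$. The matter which carries the current is
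arbitrary. We assume that $M>0$ and that $J$ does not connect the target to any
lighter state. The proton is an example.

\subsection{Representation by structure functions}

Insert a complete set of states $X$, of momentum $P+q$, in Eq.~(\ref{hg}). The
Fourier transform sets $q\cdot n=-x$, so for $x>0$ the target cannot be a
spectator. With $\nu=P\cdot q$ and $K^2=-q^2$ we have $q\cdot p=\nu+\frac12xM^2$
and
\begin{equation}
q_\perp^2=K^2-w,\qquad w=2x\nu+x^2M^2 . \label{kin}
\end{equation}
Equivalently, $(1-x)K^2=q_\perp^2+xM_X^2-x(1-x)M^2$. Hence $K^2>0$, and
Maxwell's equations determine the matrix elements of the field. For any two
vectors $a$ and $b$, up to a phase,
\begin{equation}
\la X|F^{ab}|P\ra=\frac{e}{K^2}\,v_\mu\la X|J^\mu|P\ra,\qquad
v=(q\cdot a)\,b-(q\cdot b)\,a .
\end{equation}
Since $v\cdot q=0$, the sum over $X$ of the squared modulus involves the hadron
tensor (\ref{W}) only through the nonnegative combination
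$-v^2W_1+(v\cdot P)^2W_2$.

For $(a,b)=(n,p)$ we find $v^2=w$ and $v\cdot P=-(\nu+xM^2)$. For two transverse
directions, $v^2=-q_i^2-q_j^2$ and $v\cdot P=0$. For $n$ and a transverse
direction, $v^2=-x^2$ and $(v\cdot P)^2=q_i^2$. This last case gives the twist
two distribution $xf_\gamma(x)$, the Fourier transform of
$\la F^{ni}(\lambda n)F^{ni}(0)\ra$. In $d$ dimensions we obtain
\begin{equation}
\big\{h_\gamma,\;xf_\gamma\big\}=4\pi e^2\int\frac{d\nu\,d^{d-2}q_\perp}{(2\pi)^d}
\,\frac{\{N_E+N_B,\;N_f\}}{K^4}, \label{repd}
\end{equation}
where
\begin{align}
N_E&=-wW_1+(\nu+xM^2)^2W_2,\qquad N_B=(d-3)\,q_\perp^2W_1,\nonumber\\
N_f&=(d-2)\,x^2W_1+q_\perp^2W_2 . \label{N}
\end{align}

For the rest of this section we set $d=4$ and insert a cutoff $R(K^2)\ge0$ which
vanishes at large $K^2$. It respects Lorentz and gauge invariance. It is
otherwise arbitrary, so our results hold for each $K^2$ separately. Trading
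$q_\perp^2$ for $K^2$ gives
\begin{equation}
\big\{h_\gamma,\;xf_\gamma\big\}=\frac{\alpha}{\pi}\int\frac{dK^2R}{K^4}
\int d\nu\;\theta(\xi-x)\,\{N_E+N_B,\;N_f\}. \label{rep}
\end{equation}
Here $\xi<1$ is the Nachtmann variable, the positive root of
$2\xi\nu+\xi^2M^2=K^2$. The expression for $f_\gamma$ is that of Ref.~\cite{lux}.

\subsection{The integral over $x>0$}

At fixed $\nu$ and $K^2$ we have $\partial_xq_\perp^2=-2(\nu+xM^2)$. Comparing
the coefficients of $W_1$ and $W_2$ then shows that
\begin{equation}
N_E+N_B-\tfrac12M^2N_f=-\frac{\partial G}{\partial x},\qquad
G=q_\perp^2\Big[\tfrac12(\nu+xM^2)W_2-xW_1\Big]. \label{key}
\end{equation}
The function $G$ vanishes at $x=\xi$, where $q_\perp^2=0$. For every $x_0>0$ we
therefore have
\begin{equation}
\int_{x_0}^1dx\,h_\gamma=\frac{M^2}{2}\int_{x_0}^1dx\,xf_\gamma
+\frac{\alpha}{\pi}\int\frac{dK^2R}{K^4}\int d\nu\;\theta(\xi-x_0)\,
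G\big|_{x=x_0}. \label{cut}
\end{equation}
This is an exact relation of the Wandzura--Wilczek type \cite{ww}, including its
remainder. All integrals in it extend over bounded regions, so nothing has been
assumed about high energies.

Next we integrate down to $x=0$. Both integrands in Eq.~(\ref{rep}) are
nonnegative, so the $x$ integral may be done first. At $x=0$ we have
$G=\frac12K^2F_2$, where $F_2=\nu W_2$. With $y=K^2/2\nu$ and
$A_\gamma=\int_0^1dx\,xf_\gamma$, we arrive at
\begin{equation}
\int_0^1dx\,h_\gamma(x)=\frac{M^2}{2}A_\gamma
+\frac{\alpha}{4\pi}\int dK^2R(K^2)\int_0^1\frac{dy}{y^2}\,F_2(y,K^2).
\label{main}
\end{equation}
The $y$ integral includes the elastic peak. Equation~(\ref{main}) remains true
when both sides are infinite. Note that $W_1$ and all explicit dependence on $M$
have dropped out of the last term.

\subsection{The local operator}

It remains to evaluate $\la\theta_\gamma^{np}\ra$. Following Cottingham
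\cite{cot}, we go to the rest frame and put $q^0=iK\cos\chi$. Then
\begin{equation}
\la F^{ab}F^{ab}\ra=\frac{\alpha}{4\pi}\int\frac{dK^2R}{K^2}\;
\overline{-v^2T_1+(v\cdot P)^2T_2}, \label{local}
\end{equation}
where the bar is the average over directions in four Euclidean dimensions. The
Compton amplitudes obey the standard dispersion relations \cite{wcm}
\begin{equation}
T_1=S(K^2)+4\nu^2\int\frac{d\nu'\,W_1}{\nu'(\nu'^2-\nu^2)},\qquad
T_2=4\int\frac{d\nu'\,\nu'W_2}{\nu'^2-\nu^2}. \label{disp}
\end{equation}
The subtraction function $S$ is not fixed by these relations.

Let $U=4\cos^2\chi-1$, so that $\overline U=0$. Averaging over spatial
directions replaces $(q\cdot n)^2$ by $-K^2U/3M^2$ and $q_\perp^2$ by
$K^2(3-U)/6$. The remaining average has weight $(2/\pi)\sin^2\chi$. With
$\nu^2=-M^2K^2\cos^2\chi$, and $\xi$ evaluated at $\nu'$, it gives
\begin{equation}
\overline{\frac{1}{\nu'^2-\nu^2}}=\frac{2\xi}{\nu'K^2},\qquad
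\overline{\frac{U}{\nu'^2-\nu^2}}=-\frac{2M^2\xi^3}{\nu'K^4}.
\end{equation}
Consider first $\theta_\gamma^{nn}=F^{ni}F^{ni}$. Here $T_1$ is multiplied by
$U$, so $S$ does not contribute, and
\begin{align}
\overline{2(q\cdot n)^2T_1+q_\perp^2T_2}
&=\frac{8}{K^2}\int d\nu\Big[\tfrac23\xi^3W_1
+\big(\tfrac12K^2\xi+\tfrac16M^2\xi^3\big)W_2\Big]\nonumber\\
&=\frac{8}{K^2}\int d\nu\int_0^\xi dx\,N_f . \label{avg}
\end{align}
Thus $\la\theta_\gamma^{nn}\ra=2A_\gamma$, with no zero mode. With our cutoff the
tensor $\theta_\gamma^{\mu\nu}$ is traceless. Its matrix element is therefore
$2A_\gamma(P^\mu P^\nu-\frac14M^2g^{\mu\nu})$, and
$\la\theta_\gamma^{np}\ra=\frac12M^2A_\gamma$. Comparison with Eq.~(\ref{main})
yields
\begin{equation}
\zeta_\gamma=-\frac{\alpha}{4\pi}\int dK^2R(K^2)\int_0^1\frac{dy}{y^2}\,F_2(y,K^2).
\label{zgamma}
\end{equation}

By Eq.~(\ref{disp}), $-2K^2\int dy\,F_2/y^2$ is the constant term of $\nu^2T_2$
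at large $\nu$, that is, the residue of the $J=0$ fixed pole \cite{bls}. So
although the zero mode lies at $x=0$, it is determined by a measurable cross
section. For a point charge it equals $-(\alpha/4\pi)\int dK^2R$. This cancels
the quadratic divergence of the integral over $x>0$, and no counterterm is
involved.

The electric and magnetic terms taken separately do depend on $S$. Write
$T_1=C_1+4\int d\nu'\,\nu'W_1/(\nu'^2-\nu^2)$, with
$C_1=S-4\int d\nu\,W_1/\nu$. The steps which gave Eq.~(\ref{avg}) now give
$\overline{q_\perp^2T_1}=\frac12K^2C_1+(8/K^2)\int d\nu\int_0^\xi dx\,N_B$. The
zero modes of the two terms are therefore
\begin{equation}
\zeta_B=\frac{\alpha}{16\pi}\int dK^2R\,C_1(K^2),\qquad
\zeta_E=\zeta_\gamma-\zeta_B . \label{EB}
\end{equation}
These are the coefficients of the singularities which Ji \cite{ji} anticipated
in his distributions $B(x)$ and $E(x)$, for the case of an abelian field.

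\subsection{Regge behavior}

For the proton $F_2$ does not vanish at small $y$, and Eq.~(\ref{main}) shows
that the ordinary integral of $h_\gamma$ diverges. A finite sum rule survives.
Suppose that at fixed $K^2$ the functions $W_1$ and $\nu^2W_2$ are finite sums
of terms $\nu^j\ln^k\nu$ with $0<j<2$, plus a remainder which falls as a power
of $\nu$. Define the finite part of an integral by inserting $x^s$, or $y^s$,
and continuing from large $s$ to $s=0$.

Multiply Eq.~(\ref{key}) by $x^s$, integrate by parts, and put $x=\xi u$. Using
$q_\perp^2=(1-u)(K^2+M^2\xi^2u)$ we get
\begin{equation}
\int_0^\xi dx\,x^s\Big(N_E+N_B-\tfrac12M^2N_f\Big)
=\xi^s\Big[\frac{K^2F_2}{2(1+s)}+s\,r\Big].
\end{equation}
The remainder $r$ is a sum of $\xi W_1$ and $\xi W_2$, each multiplied by a
polynomial in $\xi$ whose coefficients are analytic at $s=0$. By assumption the
$\nu$ integrals of $\xi^sF_2$ and $\xi^sr$ have no pole at $s=0$, so the term
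$s\,r$ disappears there. We may also replace $\xi^s$ by $y^s$, because
$(\xi/y)^s-1=O(sy^2)$ leads to a convergent integral multiplied by $s$. Hence,
at each $K^2$, Eqs.~(\ref{main}) and (\ref{zgamma}) hold for the finite parts.

\section{Dressed parton calculations}

We now turn to QCD at order $g^2$, in $d=4-2\e$ dimensions and in Feynman gauge.
The quark has pole mass $m$, and
\begin{equation}
a_F=\frac{\alpha_sC_F}{2\pi},\qquad a_T=\frac{\alpha_sT_F}{\pi},\qquad
\Delta=\Gamma(\e)\Big(\frac{4\pi\mu^2}{m^2}\Big)^\e .
\end{equation}
The symbol $\int_k$ and the integrals we need are given in the appendix.

\subsection{Dressed quark}

Here $M=m$, and at tree level $\phi=m^2\delta(1-x)$. Let $D=k^2-m^2$ and
$L=(P-k)^2$. The ladder graph is $C_F\int_k{\cal N}/(D^2L)$, with
\begin{align}
{\cal N}&=\tfrac12{\rm Tr}\big[(\slashed P+m)\gamma^\mu(\slashed k+m)\slashed p
(\slashed k+m)\gamma_\mu\big]\nonumber\\
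&=(k\cdot p)\big[8m^2-2(d-2)(D-L)\big]+(d-2)m^2D .
\end{align}
Using $k\cdot p=\frac12(D-L)+m^2(1-\frac12x)$ to divide by $L$, we have
\begin{align}
\frac{\cal N}{D^2L}={}&\frac{4m^4(2-x)}{D^2L}
+\frac{m^2[4-(d-2)(1-x)]}{DL}-\frac{d-2}{L}\nonumber\\
&+\frac{2(d-2)\,k\cdot p-4m^2}{D^2}+\frac{d-2}{D}. \label{split}
\end{align}
The terms in the second line have no gluon propagator, and their integrals are
concentrated at $x=0$. We obtain
\begin{equation}
\phi_{\rm lad}=a_F\Delta m^2\Big\{(1-x)^{-2\e}
\Big[2-(1-\e)(1-x)-2\e\frac{2-x}{1-x}\Big]-\delta(x)-\delta'(x)\Big\}.
\end{equation}

The graphs with a gluon attached to the Wilson line have the denominator
$(1-x)DL$ and the numerator
\begin{equation}
\tfrac12{\rm Tr}\big\{(\slashed P+m)\big[\slashed p(\slashed k+m)\slashed n
+\slashed n(\slashed k+m)\slashed p\big]\big\}=4m^2 .
\end{equation}
Together with their virtual parts they give
$2a_F\Delta m^2[(1-x)^{-1-2\e}]_+$. The on-shell wave function renormalization
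is $\delta Z_2=-\frac12a_F\Delta(3-2\e)/(1-2\e)$. Adding these contributions,
\begin{equation}
\frac{\phi(x)}{m^2}=(1+a_F\Delta)\,\delta(1-x)
+a_F\Delta(1-\e)\Big[\frac{3-x^2}{(1-x)^{1+2\e}}\Big]_+
-a_F\Delta\big[\delta(x)+\delta'(x)\big]. \label{phiq}
\end{equation}
This satisfies $\int dx\,\phi=m^2$, as current conservation requires. Its
logarithmic term for $0<x<1$ agrees with Refs.~\cite{hkmv2,mpz}. Since
$x\delta'(x)=-\delta(x)$, the zero mode is
\begin{equation}
\zeta_q=a_F\Delta\,m^2 . \label{zq}
\end{equation}

At this order the gluon part is abelian. We may use Eq.~(\ref{repd}) with
$e^2\to g^2C_F$, $W_1=\nu\,\delta(2\nu-K^2)$ and $W_2=2\,\delta(2\nu-K^2)$. Then
$K^2=(q_\perp^2+x^2m^2)/(1-x)$, and the coefficient of the delta function in
$N_E+N_B$ is
\begin{equation}
(1-\e)(1-x)K^4+\big[2x-(1-\e)x^2\big]m^2K^2+2x^2m^4 .
\end{equation}
The $\nu$ integral supplies a factor $1/[2(1-x)]$, and the transverse integral
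gives
\begin{equation}
h_g(x)=a_F\Delta m^2\,x^{-2\e}\big[x(2-x)+\e\,(2-2x+x^2)\big]. \label{hgq}
\end{equation}
In the uncut graphs, the terms left after cancelling the quark propagator
contain only massless denominators and vanish. Thus $\zeta_g=0$, in accordance
with the fact that Eq.~(\ref{zgamma}) has no scale for a point charge.

Integration of Eqs.~(\ref{phiq}) and (\ref{hgq}) over $x>0$ yields
\begin{align}
\int_0^1dx\,h_q&=m^2+a_F\Delta m^2
\Big[\frac{1-\e}{3-2\e}-\frac{2-2\e}{1-2\e}\Big],\\
\int_0^1dx\,h_g&=a_F\Delta m^2\Big[\frac{1}{1-2\e}-\frac{1-\e}{3-2\e}\Big].
\end{align}
The sum is $m^2-a_F\Delta m^2$. Both integrals converge at $x=0$, yet
Eq.~(\ref{old}) fails. Adding the separately calculated zero mode (\ref{zq})
restores $m^2$ for every $\e$.

The divergent part of the covariant shift in $m^2$ is $3a_F\Delta m^2$. The
region $x>0$ supplies two thirds of it, which is the logarithmic part of the
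light-front mass shift in Ref.~\cite{hkmv2}. The last third comes from $x=0$.

\subsection{Dressed gluon}

Now $M=0$ and $p=P$. We choose polarization vectors $\varepsilon$ orthogonal to
$n$ and $P$, so the Wilson line does not contribute. The fields $F^{np}$ and
$F^{ij}$ vanish on such a gluon. The one-loop corrections to $h_g$ either
multiply this zero or have no scale. Hence $h_g=0$, including the contribution
of two-gluon states.

For each flavor, with $D_1=(k-P)^2-m^2$, the direct quark loop in $\phi$ is
$T_F\int_k{\cal N}_1/(D^2D_1)$. After averaging over polarizations,
\begin{align}
{\cal N}_1&={\rm Tr}\big[\slashed P(\slashed k+m)\slashed\varepsilon
(\slashed k-\slashed P+m)\slashed\varepsilon(\slashed k+m)\big]\nonumber\\
&=4\,k\cdot P\,\Big[\frac{4k_\perp^2}{d-2}+D_1\Big].
\end{align}
Since $2k\cdot P=D-D_1$,
\begin{equation}
\frac{{\cal N}_1}{D^2D_1}=\frac{8k_\perp^2}{d-2}
\Big(\frac{1}{DD_1}-\frac{1}{D^2}\Big)+\frac{4\,k\cdot P}{D^2}. \label{splitg}
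\end{equation}
The direct graph is therefore
$-a_T\Delta m^2[\theta(x)\theta(1-x)-\delta(x)+\frac12\delta'(x)]/(1-\e)$. The
crossed graph is minus the same function of $-x$. We find
\begin{equation}
h_q(x)=-\frac{2a_T\Delta m^2}{1-\e}\big[\,|x|\,\theta(1-|x|)-\delta(x)\big],
\qquad \zeta_q=\frac{a_T\Delta m^2}{1-\e}. \label{hqg}
\end{equation}
The integral over $x>0$ equals $-\zeta_q$. Again Eq.~(\ref{old}) fails, and
again the zero mode restores the correct value, here $M^2=0$.

Equation~(\ref{hqg}) can be checked against a physical cross section.
Photon--gluon fusion \cite{pgf} gives, per unit squared charge and with $F_L$
defined as in the appendix,
\begin{equation}
F_L=a_T\Big[4x(1-x)\beta-8x^2\frac{m^2}{Q^2}\ln\frac{1+\beta}{1-\beta}\Big],
\qquad \beta^2=1-\frac{4xm^2}{(1-x)Q^2}.
\end{equation}
Its power suppressed logarithm is $-8a_Tx^2(m^2/Q^2)\ln(Q^2/m^2)$. This is the
logarithm in $4xh_q/Q^2$ at $\mu=Q$. The term which violates Eq.~(\ref{old}) is
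thus present in the measured structure function.

With a transverse cutoff $\Lambda$, the $1/L$ term of Eq.~(\ref{split}) and the
first term of Eq.~(\ref{splitg}) also diverge quadratically. For $0<x<1$ they
give $Q^2F_{L(q)}^{\tau=4}=4a_F\Lambda^2x^2/(1-x)$ for the quark target and
$8a_T\Lambda^2x^2$ for the gluon target. Both are positive, as a sum over states
must be. The results of Ref.~\cite{hkmv2} have $x^2-1$ and $x^2-\frac12$ in
place of $x^2$, because the operator is normal ordered there.

\subsection{Corrected sum rule}

Replacing $\slashed p$ by $\slashed n/2$ in the same graphs gives the familiar
twist two distributions. For $0<x<1$ they are
\begin{align}
q(x)&=a_F\Delta(1-\e)\frac{1+x^2}{(1-x)^{1+2\e}},\quad \bar q(x)=0
&&\text{(quark target)},\\
q(x)&=\bar q(x)=\tfrac12a_T\Delta\big[x^2+(1-x)^2\big]
&&\text{(gluon target)}.
\end{align}
Comparing their limits at $x\to0^+$ with Eqs.~(\ref{zq}) and (\ref{hqg}), we see
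that a single formula covers both targets,
\begin{equation}
\zeta_q+\zeta_g=\frac{2}{d-2}\sum_fm_f^2\,\big[q_f+\bar q_f\big](0^+).
\label{univ}
\end{equation}
A relation of similar form between the zero mode of $h_L$ and the helicity
distribution was found in Refs.~\cite{bur,bk}.

Let $\ell=\ln(\mu^2/m^2)$. In the $\overline{\rm MS}$ scheme the zero mode is
$a_Fm^2\ell$ for the quark and $a_Tm^2(\ell+1)$ per flavor for the gluon. The
corresponding values of $[q+\bar q](0^+)$ are $a_F(\ell-1)$ and $a_T\ell$. To
order $g^2$, for either target, Eq.~(\ref{gen}) becomes
\begin{equation}
\int_0^1\frac{dx}{x}F_L^{\tau=4}(x,\mu)+\frac{4}{Q^2}\sum_fm_f^2
\Big(1+\frac{\partial}{\partial\ln\mu^2}\Big)\big[q_f+\bar q_f\big](0^+,\mu)
=\frac{4M^2}{Q^2}. \label{new}
\end{equation}
Only distributions at $x>0$ enter this sum rule. The added term depends on
$\mu$, so Eq.~(\ref{old}) cannot hold at all scales.

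\section{Partition of the hadron mass}

The quark share of the light-front Hamiltonian is a well defined matrix element.
By Eq.~(\ref{zdef}) it is
\begin{equation}
\la\theta_q^{np}\ra=\frac{Q^2}{4}\int_0^1\frac{dx}{x}F_{L(q)}^{\tau=4}+\zeta_q .
\end{equation}
The proposal of Ref.~\cite{hkmv2} to read it off from the data amounts to
dropping $\zeta_q$.

A heavy flavor, with $m\gg M$, shows how large the error can be in a real hadron.
We assume the usual collinear factorization of heavy quark matrix elements
\cite{buza}. The term of order $\alpha_sm^2$ is then obtained by folding
Eq.~(\ref{hqg}), evaluated at $x/z$, with $g(z)/z^2$, where $g$ is the gluon
distribution. For this flavor we get
\begin{align}
h_q(x)&=-2a_Tm^2(\ell+1)\,x\int_x^1\frac{dz}{z^3}\,g(z),\\
\int_{x_0}^1dx\,h_q&=-a_Tm^2(\ell+1)\int_{x_0}^1\frac{dz}{z}\,g(z)
\Big(1-\frac{x_0^2}{z^2}\Big).
\end{align}
The local operator has no term of this order, since its matrix element in a
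gluon vanishes. The integral over any range $x>x_0$ thus grows as $m^2$, while
the quantity it was meant to measure does not.

For the photon the conclusion is different. Its share of the Hamiltonian is
$\frac12M^2A_\gamma$, and Eq.~(\ref{cut}) specifies exactly what must be
subtracted from the twist four integral to recover it.

\section{Discussion and conclusions}

We have determined the zero mode which is missing from the twist four mass sum
rule in two four-dimensional settings. For an abelian gauge field it is given by
$F_2$ alone, through Eq.~(\ref{zgamma}), to all orders in the strong
interaction. The subtraction function, which is the main uncertainty in
electromagnetic mass differences \cite{wcm}, enters the electric and magnetic
zero modes with opposite signs. For dressed partons in QCD the zero mode comes
from the quark operator, and the sum rule takes the form (\ref{new}).

These results also clarify the role of the light-front mass counterterms. For a
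dressed parton they can bring the integral to its correct value, but they place
the missing strength at $x=1$. In the covariant calculation it sits at $x=0$,
and the structure function of a gluon does not vanish at $x>0$ when the quarks
are massive.

The scope of the results should be kept in mind. The nonperturbative formula
relies on the linearity of Maxwell's equations, and we have not extended it to
the gluon field or to the quark operator. Equations~(\ref{cut}) and (\ref{main})
need no assumption about high energies. The identification of the zero mode uses
the dispersion relations (\ref{disp}), and the finite part version excludes a
Regge exponent exactly equal to zero. Equation~(\ref{new}) is established at
order $g^2$ for parton targets. Higher orders may spread the $\delta(x)$ term
over a range of small $x$. Whether a counterpart of Eq.~(\ref{univ}) survives
there is an open question.

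\appendix
\section{Notation and integrals}

States obey $\la P'|P\ra=2P^0(2\pi)^3\delta^3({\bf P}'-{\bf P})$. In the
light-front coordinates of Ref.~\cite{hkmv2}, $a\cdot n=a^+/P^+$ and
$a\cdot p=P^+a^-/2$. The hadron tensor is
\begin{align}
W^{\mu\nu}&=\frac{1}{4\pi}\sum_X(2\pi)^d\delta^d(P+q-P_X)
\la P|J^\mu|X\ra\la X|J^\nu|P\ra\nonumber\\
&=\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)W_1
+\Big(P^\mu-\frac{\nu q^\mu}{q^2}\Big)\Big(P^\nu-\frac{\nu q^\nu}{q^2}\Big)W_2 .
\label{W}
\end{align}
The Compton amplitude has the same decomposition, with
${\rm Im}\,T_i=2\pi W_i$. As in Ref.~\cite{hkmv2},
$F_L=2[-W_1+(M^2-\nu^2/q^2)W_2]$, which is the more common $F_L$ divided by $x$.
Plus distributions are $[f]_+=f-\delta(1-x)\int_0^1f$, supported on
$0\le x\le1$.

In Sec.~IV we use
\begin{equation}
\int_k\equiv-ig^2\mu^{2\e}\int\frac{d^dk}{(2\pi)^d}\,\delta(x-k\cdot n),\qquad
\kappa=\frac{\alpha_s\Delta}{4\pi}.
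\end{equation}
Since $n^2=0$, the delta function sets the Feynman parameter of $L$ or $D_1$
equal to $x$. For $0<x<1$ this gives
\begin{equation}
\int_k\frac{1}{DL}=\frac{\kappa}{(1-x)^{2\e}},\qquad
\int_k\frac{m^2}{D^2L}=-\frac{\e\,\kappa}{(1-x)^{1+2\e}},\qquad
\int_k\frac{k_\perp^2}{DD_1}=-\kappa m^2 ,
\end{equation}
and these integrals vanish outside that interval. Also $\int_k1/L=0$.

For integrands which contain only $D$ we expand the delta function in $k\cdot n$.
By Lorentz invariance a power of $k\cdot n$ survives only when it is paired with
a factor $k\cdot p$. Using $\int d^dk\,k^2/D^2=\frac d2\int d^dk/D$ we find
\begin{align}
\int_k\frac{1}{D^2}&=\kappa\,\delta(x),&
\int_k\frac{1}{D}&=\frac{\kappa m^2}{1-\e}\,\delta(x),\nonumber\\
\int_k\frac{k_\perp^2}{D^2}&=-\kappa m^2\,\delta(x),&
\int_k\frac{k\cdot p}{D^2}&=-\frac{\kappa m^2}{2(1-\e)}\,\delta'(x).
\end{align}

\end{document}
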